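\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\epsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Br}{\mathrm{Br}}

\begin{document}

\title[Nilpotent Toda lattices and Artin groups]
{Homotopy type and integral cohomology of the isospectral varieties of nilpotent Toda lattices}
\author{Claude}
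\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homotopy type of the compactified isospectral variety of the nilpotent Toda lattice, that is, of the real Peterson variety, for every real split simple Lie algebra. The model is an explicit complex of signed permutohedra, folded along reflection hyperplanes. It follows that the cellular chain complex is the Salvetti complex of the corresponding Artin group with its differential multiplied by two. This gives the integral homology in all types, and explains the three patterns of rational Betti numbers found by Casian and Kodama.

After inverting two, the variety is stably equivalent to the classifying space of the Artin group. We also give a formula for the integral cup product, and presentations of the fundamental group and of the rational cohomology ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
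Throughout, $\g$ is a simple Lie algebra over $\R$ which is split and has rank $l$. We choose a split Cartan subalgebra $\h$, with roots $\Delta$, an ordered set $\Pi$ of simple roots, Weyl group $W$ and Chevalley root vectors $e_\beta$. The group $G$ of real points of the adjoint group has Borel subgroups $B^\pm$ with unipotent radicals $N^\pm$ and Lie algebras $\mathcal B^\pm$. For $K\subset\Pi$, a subscript $K$ refers to the Levi subalgebra $\g_K\supset\h$ with simple roots $K$, and $w_K$ is the longest element of $W_K$. For $M\subset K$, the shortest representatives of the cosets in $W_K/W_M$ form the set $W_K^M$. We put
\[
e_K=\sum_{\alpha\in K}e_\alpha,\qquad e=e_\Pi,\qquad
\mathcal H=\mathcal B^+\oplus\bigoplus_{\alpha\in\Pi}\R e_{-\alpha}.
\]

\subsection{The nilpotent Toda lattice}
The Toda lattice is an isospectral flow on the Jacobi elements
\begin{equation}\label{jacobi}
L=e+b+\sum_{\alpha\in\Pi}a_\alpha e_{-\alpha},\qquad b\in\h,\quad a_\alpha\in\R .
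\end{equation}
Flaschka and Haine \cite{FH} compactified its level sets in the flag manifold. For nilpotent $L$, Casian and Kodama \cite{CK04} studied the resulting real variety $\tilde Z(0)_\R$, the closure of the orbit of $w_\Pi B^+$ under the centralizer of $e$ in $N^+$. It lies in the real Peterson variety
\[
Y=\{\,gB^+\in G/B^+\mid \Ad(g^{-1})e\in\mathcal H\,\},
\]
and we check in Corollary \ref{dense} that $\tilde Z(0)_\R=Y$. The variety $Y$ is the disjoint union of the cells
\[
Y_K^\circ=Y\cap N^+w_KB^+/B^+\cong\R^{|K|},\qquad K\subset\Pi
\]
(see \cite{Ko96,Ba}). The closed sets $Y_K=\bigcup_{M\subset K}Y^\circ_M$ are the \emph{subsystems}. In \cite{CK04} the cells are indexed by the complement of $K$. The main theorem of that paper is the following.

\begin{Proposition}[{\cite[Section 8]{CK04}}]\label{CK}
The rational Poincar\'e polynomial $b(t)=\sum b_kt^k$ of $Y$ is
\[
b(t)=\begin{cases}
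1+t& \text{for } A_l,\ D_l\ (l\text{ odd}),\ E_6,\\
(1+t)(1+t^{l-1})& \text{for } D_l\ (l\text{ even}),\ E_7,\ E_8,\\
(1+t)(1+t+\dots+t^{l-1})& \text{for } B_l,\ C_l,\ F_4,\ G_2.
\end{cases}
\]
\end{Proposition}

That paper also finds the incidence numbers type by type, the homology modulo two, and a few integral groups in type $A$. Later work has computed the cohomology ring of the \emph{complex} Peterson variety, in characteristic zero for all types \cite{HHM} and over $\Z$ for type $A$ \cite{AZ}. The totally nonnegative part of $Y$ is a cube \cite{AGZ}. We know of no earlier determination of the integral homology, the cup product or the homotopy type of $Y$ in general rank.

\subsection{Signed permutohedra}
Let $\rho_K$ be half the sum of the positive roots in $\Delta_K$, and let $P_K\subset\R K$ be the convex hull of $W_K\rho_K$. Its faces are the images of the affine maps
\[
j_w:P_M\to P_K,\quad j_w(p)=w(p+\rho_K-\rho_M),\qquad M\subset K,\ w\in W_K^M .
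\]
A \emph{sign} on $K$ is an element $\eps$ of $T_K=\operatorname{Hom}(\Z K,\{\pm1\})$. We write $\eps w\in T_M$ for the restriction of $\eps\circ w$, and $K^+=K^+(\eps)=\{\alpha\in K\mid\eps(\alpha)=1\}$. The sign with $K^+=\emptyset$ is denoted by $\eps_-$. A root $\beta$ is \emph{odd} if $\eps_-(\beta)=-1$, that is, if its height is odd.

\begin{Definition}\label{model}
The space $\M$ is the quotient of $\bigsqcup_{K\subset\Pi}P_K\times T_K$ by the relations
\begin{align}
(j_wp,\eps)&\sim(p,\eps w)&&(p\in P_M,\ w\in W_K^M,\ \eps\in T_K),\label{glue}\\
(s_\alpha p,\eps)&\sim(p,\eps)&&(p\in P_K,\ \alpha\in K^+(\eps)).\label{fold}
\end{align}
The image of $P_K\times T_K$ is denoted by $\M_K$.
\end{Definition}

Without signs and without \eqref{fold}, one gets the Salvetti complex
\[
S=\bigsqcup_{K\subset\Pi} P_K\Big/(j_wp\sim p).
\]
It is a classifying space for the Artin group $\Br_W$ \cite{De,Sa94}.

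\subsection{Results}

\begin{Theorem}\label{main}
The variety $Y$ is homotopy equivalent to $\M$. More precisely, there is a chain of homotopy equivalences between them which restricts, for every $K$, to a chain of homotopy equivalences between $Y_K$ and $\M_K$.
\end{Theorem}

\begin{Theorem}\label{homology}
\emph{(a)} If $(C_*(S),\partial_S)$ is the cellular chain complex of $S$, then the cellular chain complex of $Y$ is $(C_*(S),2\partial_S)$.

\emph{(b)} Put $\sum r_kt^k=((1+t)^l-b(t))/(1+t)$. One can write
$H_k(\Br_W;\Z)=\Z^{b_k}\oplus\bigoplus_{i=1}^{r_k}\Z_{m_i}$ with all $m_i\ge1$, and then
\[
H_k(Y;\Z)\cong\Z^{b_k}\oplus\bigoplus_{i=1}^{r_k}\Z_{2m_i}.
\]

\emph{(c)} The suspension spectra of $S_+$ and $Y_+$ become equivalent when $2$ is inverted.
\end{Theorem}

Thus Proposition \ref{CK} is Brieskorn's list \cite{Br} of the Betti numbers of Artin groups. The integral groups are made explicit in Section \ref{tables}. Theorem \ref{cup} gives the integral cup product in all types by a finite combinatorial formula. We do not obtain generators and relations over $\Z$, but we have the following closed descriptions.

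\begin{Theorem}\label{rings}
\emph{(a)} In type $A_l$, the quotient of the ring $H^*(Y;\Z)$ by the ideal $\{c\mid 2c=0\}$ is the integral cohomology ring of the braid group on $l+1$ strands.

\emph{(b)} The ring $H^*(Y;\Q)$ is isomorphic to
\[
\begin{array}{ll}
H^*(S^1;\Q)& \text{for } A_l,\ D_l\ (l\text{ odd}),\ E_6,\\[2pt]
H^*(S^1\times S^{l-1};\Q)& \text{for } D_l\ (l\text{ even}),\ E_7,\ E_8,\ G_2,\\[2pt]
H^*(S^1\times S^1\times S^2;\Q)& \text{for } F_4,\\[2pt]
\Lambda[x]\otimes\big((\Lambda[y]\otimes\Q[z])/(\deg\ge l)\big)& \text{for } B_l,\ C_l,
\end{array}
\]
where $\deg x=\deg y=1$ and $\deg z=2$.
\end{Theorem}

The idea of viewing $Y$ as a limit of signed polytopes, of which only the one with sign $\eps_-$ keeps its dimension, is due to Casian and Kodama \cite{CK02,CK04}. The new geometric step is Proposition \ref{limit}, which describes the collapse of the other polytopes on the walls of the Weyl chamber. This collapse produces the folding \eqref{fold}. The Artin group appears when one sums over all signs.

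\section{The family of isospectral varieties}
In this section we place $Y$ in the family of all compactified isospectral varieties, and study the fibres with real spectrum. For the complex version of this family see, for example, \cite{AC}.

\subsection{Subsystems}
We use Kostant's theorem \cite{Ko78} in the following form. All elements of $e_K+\mathcal B_K^-$ are regular in $\g_K$. There is a subspace $\mathfrak s_K\subset\mathcal B_K^-$, graded by height, such that conjugation $N_K^-\times(e_K+\mathfrak s_K)\to e_K+\mathcal B^-_K$ is an isomorphism. The basic homogeneous invariants of $\g_K$ give an isomorphism $\chi_K:e_K+\mathfrak s_K\to\R^l$. Define
\[
\X=\{(\xi,gB^+)\in(e+\mathcal B^-)\times G/B^+\mid \Ad(g^{-1})\xi\in\mathcal H\}\big/N^- .
\]
The map $L\mapsto[L,B^+]$ identifies the elements \eqref{jacobi} with an open subset of $\X$, the \emph{Toda chart}. We write $v(b)=[e+b,B^+]$. The Toda flow is $[\xi,F]\mapsto[\xi,\exp(t\xi)F]$.

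For $\alpha\in\Pi$, the coefficient of $e_{-\alpha}$ in $\Ad(g^{-1})\xi$ is a section of a real line bundle $\mathcal L_\alpha$ on $\X$. It equals $a_\alpha$ in the Toda chart, and we keep that name. The \emph{type} of a point is $\{\alpha\mid a_\alpha\neq0\}$. Let $\X_K$ be the closed set of points whose type is contained in $K$.

\begin{Lemma}\label{levi}
The map $(\xi,F)\mapsto[\xi+e-e_K,F]$ is a homeomorphism
\[
\{(\xi,gB^+)\mid \xi\in e_K+\mathfrak s_K,\ g\in G_K,\ \Ad(g^{-1})\xi\in\mathcal H\}\longrightarrow\X_K .
\]
\end{Lemma}
\begin{proof}
Let $[\xi,gB^+]\in\X_K$. By the Bruhat decomposition we may assume that $g$ represents some $w\in W$. Then $\xi\in\Ad(w)\mathfrak p$, where $\mathfrak p=\g_K+\mathcal B^+$. As $\Ad(w)\mathfrak p$ is a sum of $\h$ and root spaces, it contains all $e_\alpha$, $\alpha\in\Pi$. Hence $w\in W_K$ and $\xi\in e+\mathcal B_K^-$. A representative with flag in $G_KB^+/B^+$ is unique up to $N_K^-$, and this group fixes $e-e_K$. So the map is a continuous bijection. It is a homeomorphism because the invariants of $\g$ are proper on both sides.
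\end{proof}

We get a proper map $\chi_K:\X_K\to\R^l$ with $\chi_K^{-1}(0)=Y_K$. The points $(\xi,w_KB^+)$ form a section $\sigma_K$ of $\chi_K$, and all have type $K$. If $M\subset K$, then on $\X_M$ the map $\chi_K$ is the composite of $\chi_M$ and a map with finite fibres.

\subsection{The polytopes}
Let $C_K=\{x\in\h\mid\alpha(x)>0\text{ for }\alpha\in K\}$. For $x\in C_K$, the element $e_K+x$ is conjugate to $x$ by a unique element of $N_K^+$, which is rational in $x$. Hence the fibre $X_K(x)\subset\X_K$ over $\chi_K(x)$ is the real locus of the smooth toric variety of $P_K$, with torus $\operatorname{Hom}(\Z K,\R^*)$ \cite{DPS,FH}. Its open orbit is the set of points of type $K$. The face $j_wP_M$ corresponds to $X_M(w^{-1}x)$; in particular the fixed points are the $v(w^{-1}x)$, $w\in W_K$. Taking $\sigma_K$ as the base point of the open orbit trivializes this family over $C_K$.

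The $a_\alpha$, $\alpha\in K$, are local coordinates on $X_K(x)$ at each fixed point, since $\chi_K|_\h$ is a local diffeomorphism at $w^{-1}x$. Let $\Gamma^\circ_{K,\eps}(x)\cong\R^{|K|}$ be the component of the open orbit which occupies the orthant $\operatorname{sign}a_\alpha=\eps(\alpha)$ at $v(x)$. Its closure $\Gamma_{K,\eps}(x)$ is homeomorphic to $P_K$, face by face.

To follow signs along the boundary, let $\hat\X_K$ be the space of points of $\X_K$ together with an orientation of each line $\mathcal L_\alpha$, $\alpha\in K$, such that $a_\alpha\ge0$. It is closed in a finite covering of $\X_K$, and the Toda flow lifts to it. Over the Toda chart it is the disjoint union of the closed orthants $\{\delta(\alpha)a_\alpha\ge0\}$, $\delta\in T_K$. Each $\Gamma_{K,\eps}(x)$ has a unique continuous lift $\hat\Gamma_{K,\eps}(x)\subset\hat\X_K$. The next lemma is the sign rule of \cite{CK02}.

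\begin{Lemma}\label{signs}
For $w\in W_K$, the lift $\hat\Gamma_{K,\eps}(x)$ passes over $v(w^{-1}x)$ in the orthant $\eps w$. Hence, for $w\in W_K^M$, the face $j_wP_M$ of $\Gamma_{K,\eps}(x)$ is $\Gamma_{M,\eps w}(w^{-1}x)$.
\end{Lemma}
\begin{proof}
Suppose that the orthant at $v(y)$ is $\delta$, and let $\alpha\in K$. The edge from $v(y)$ to $v(s_\alpha y)$ is an arc of the circle $[e+y,\exp(se_{-\alpha})B^+]$, $s\in\R\cup\{\infty\}$. For finite $s$ this point is in the Toda chart, with $a_\alpha=-s(s+\alpha(y))$. If $\delta(\alpha)=1$, the edge stays in the chart and the orthant does not change. If $\delta(\alpha)=-1$, it passes once through $s=\infty$. The identity
\[
\begin{pmatrix}1&0\\ s&1\end{pmatrix}=
\begin{pmatrix}1/s&-1\\ 1&0\end{pmatrix}\begin{pmatrix}s&1\\ 0&1/s\end{pmatrix}
\]
shows that the trivialization of $\mathcal L_\beta$ given by the chart differs by the factor $s^{\pm\langle\beta,\alpha^\vee\rangle}$ from one that is continuous at $\infty$. In both cases the new sign at $\beta\in K$ is $\delta(\beta)\delta(\alpha)^{\langle\beta,\alpha^\vee\rangle}=\delta(s_\alpha\beta)$. Now use induction on $\ell(w)$.
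\end{proof}

\subsection{Limits on the walls}

\begin{Proposition}\label{limit}
Let $x_0\in\overline{C}_K$, and suppose that $\eps(\alpha)=1$ for every $\alpha\in K$ with $\alpha(x_0)=0$. Let $x_n\in C_K$ tend to $x_0$, and let $z_n\in\Gamma_{K,\eps}(x_n)$ tend to $z$. Then
\[
z\in\Gamma^\circ_{M,\eps w}(w^{-1}x_0)\quad\text{for some }M\subset K\text{ and }w\in W_K^M\text{ with }w^{-1}x_0\in C_M .
\]
\end{Proposition}
\begin{proof}
Let $\hat X$ be the fibre of $\hat\X_K$ over $\chi_K(x_0)$, and put
\[
\Omega=\bigcap_{r>0}\ \overline{\bigcup\{\hat\Gamma_{K,\eps}(x)\mid x\in C_K,\ |x-x_0|<r\}}\ \subset\ \hat X .
\]
This is a nested intersection of compact connected sets, so it is connected. Call a face $j_wP_M$ \emph{regular} if $w^{-1}x_0\in C_M$. Vertices are regular, and so are faces of regular faces. By Lemma \ref{signs}, a regular face of $\hat\Gamma_{K,\eps}(x)$ extends continuously to $x=x_0$, where it is a lift of $\Gamma_{M,\eps w}(w^{-1}x_0)$. Let $A\subset\Omega$ be the union of these lifts. It is compact and nonempty. We show that $A$ is open in $\hat X$. Then $A=\Omega$, which proves the proposition.

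The Toda flow preserves $A$. On each regular face it is a regular one-parameter subgroup of the torus, so every point of $A$ flows towards a vertex. It therefore suffices to show that $A$ is a neighbourhood in $\hat X$ of each vertex. Such a vertex is $v(y)$ in the orthant $\delta$, where $y=w^{-1}x_0$, $\delta=\eps w$ and $w\in W_K$. Let $L$ be a nearby point of $\hat X$, of type $M$. Write $a_\alpha=\delta(\alpha)c_\alpha^2$, and put
\[
L'=b+\sum_{\alpha\in M}c_\alpha\big(e_\alpha+\delta(\alpha)e_{-\alpha}\big).
\]
This element is close to $y$. It is conjugate under the Cartan subgroup to the $\g_M$-component of $L$, so it is regular in $\g_M$. Also $\chi_M(L')=\chi_M(y)$, because $\chi_M$ takes only finitely many values on a fibre of $\chi_K$.

We claim that $L'$ is semisimple. Let $\theta$ be the involution of $\g_K$ with $\theta|_\h=-1$ and $\theta e_\beta=-\delta(\beta)e_{-\beta}$. Then $\theta L'=-L'$. Let $\mathfrak z$ be the centralizer of $y$ in $\g_K$. Since $\operatorname{ad}y$ is semisimple and exchanges the two eigenspaces of $\theta$, we have $\g_K^{-\theta}=\mathfrak z^{-\theta}+[\g_K^\theta,y]$. By the submersion theorem, every element of $\g_K^{-\theta}$ near $y$ is conjugate to an element of $\mathfrak z^{-\theta}$. If $\beta$ is a root of $\mathfrak z$, then $w\beta$ is a combination of elements of $K$ vanishing at $x_0$, so $\delta(\beta)=1$. Thus $\theta$ agrees on $\mathfrak z$ with the standard Cartan involution, and all elements of $\mathfrak z^{-\theta}$ are semisimple. This proves the claim.

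So $L'$ is regular semisimple in $\g_M$, and hence so is $y$. The face with vertex set $wW_M$ is therefore regular. It fills the orthant $\delta|_M$ at $v(y)$ in the fibre of $\chi_M$. Hence $L\in A$.
\end{proof}

\begin{Corollary}\label{centre}
For $x\in C_K$, the section $\sigma_K$ meets $X_K(x)$ in a point of $\Gamma^\circ_{K,\eps_-}(x)$.
\end{Corollary}
\begin{proof}
The point lies in some $\Gamma^\circ_{K,\eps}(x)$, with $\eps$ independent of $x$. If $\eps(\alpha)=1$ for some $\alpha\in K$, let $x$ tend to a general point of the wall $\alpha=0$. The limit lies on $\sigma_K$, so it has type $K$. This contradicts Proposition \ref{limit}.
\end{proof}

\begin{Example}
For $\mathfrak{sl}(2,\R)$ the level sets are $a+b^2=\lambda^2$. The polytope with positive sign is the arc $a\ge0$, and it shrinks to a point when $\lambda\to0$. The other arc, through infinity, tends to the circle $Y$. Correspondingly, $\M$ is a circle with a folded interval attached at one point.
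\end{Example}

\section{The homotopy type}
We prove Theorem \ref{main} by constructing a compact set $\E$ and homotopy equivalences
\begin{equation}\label{zigzag}
Y\hookrightarrow\X\hookleftarrow\E\xrightarrow{\ \mu\ }\M .
\end{equation}
Each of these spaces $Z$ has closed subspaces $Z_K$ with $Z_K\cap Z_M=Z_{K\cap M}$, and we put $\partial Z_K=\bigcup_{M\subsetneq K}Z_M$. All pairs that occur are semialgebraic or polyhedral, so the closed inclusions are cofibrations. By the gluing lemma, a map which is an equivalence on every $Z_M$ with $M\subsetneq K$ is an equivalence on $\partial Z_K$. We also use the following fact.

\begin{Lemma}\label{push}
Let $A$ be a compact semialgebraic subset of a semialgebraic set $Z$. Suppose that every compact subset of $Z$ can be moved into every neighbourhood of $A$ by a homotopy of the pair $(Z,A)$ starting at the identity. Then $A\to Z$ is a homotopy equivalence.
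\end{Lemma}
\begin{proof}
Some neighbourhood of $A$ deformation retracts onto $A$. Hence every map $(D^n,\partial D^n)\to(Z,A)$ can be deformed into $A$ as a map of pairs, and Whitehead's theorem applies.
\end{proof}

\subsection{The blocks of $\M$ and $\E$}
The relations \eqref{glue} and \eqref{fold} are compatible. Indeed, let $\alpha\in K^+(\eps)$ and $w\in W_K^M$. Either $s_\alpha w\in W_K^M$, and then $\eps s_\alpha w=\eps w$. Or $s_\alpha w=ws_\beta$ with $\beta\in M$ and $w\beta=\alpha$, and then $\beta\in M^+(\eps w)$. So $\M_K$ is obtained from $\partial\M_K$ by attaching $P_K/W_{K^+}$ along $\partial P_K/W_{K^+}$, once for each $\eps\in T_K$.

For $J\subset K$, the quotient $P_K/W_J$ is the convex polytope cut out of $P_K$ by the $J$-dominant cone. If $J\ne\emptyset$, then $\partial P_K/W_J$ is contractible. Thus only the cell $P_K\times\{\eps_-\}$ changes the homotopy type.

Let $h$ be the Coxeter number, and define
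\begin{gather*}
U_{K,\eps}=\{x\in C_K\mid |\alpha(x)|\le h^{l+1-|K|}\text{ for }\alpha\in\Pi,\ \ \alpha(x)\ge1\text{ for }\alpha\in K\setminus K^+\},\\
E^\circ_{K,\eps}=\bigcup_{x\in U_{K,\eps}}\Gamma^\circ_{K,\eps}(x)\ \cong\ U_{K,\eps}\times\R^{|K|}.
\end{gather*}
The $E^\circ_{K,\eps}$ are disjoint semialgebraic subsets of $\X$. Let $\E$ be their union, and $\E_K=\E\cap\X_K$. Let $E_{K,\eps}$ be the closure of $E^\circ_{K,\eps}$, which is compact, and $\partial E_{K,\eps}=E_{K,\eps}\setminus E^\circ_{K,\eps}$. The \emph{parameter} of $z\in E_{K,\eps}$ is the unique $x\in\overline U_{K,\eps}$ with $\chi_K(x)=\chi_K(z)$. It depends continuously on $z$.

Let $M\subsetneq K$ and $w\in W_K^M$. We say that a point $z\in E_{K,\eps}$ with parameter $x$ \emph{lies on the face} $(w,M)$ if it also belongs to $E_{M,\eps w}$, with parameter $w^{-1}x$. This is a closed condition.

If $x\in\overline U_{K,\eps}$ and $w^{-1}x\in C_M$, then $w^{-1}x\in U_{M,\eps w}$. This is because roots have height less than $h$, and a positive root of sign $-1$ involves a simple root of sign $-1$. Proposition \ref{limit} now gives:
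\begin{equation}\label{onface}
\text{a point of $\partial E_{K,\eps}$ has some type $M\subsetneq K$, and lies on a face $(w,M)$.}
\end{equation}
By induction, $\E$ is compact, and $\E_K$ is obtained from $\partial\E_K$ by attaching the $E_{K,\eps}$ along the $\partial E_{K,\eps}$.

\begin{Lemma}\label{blocks}
If $\eps\ne\eps_-$, then $\partial E_{K,\eps}\to E_{K,\eps}$ is a homotopy equivalence. For $\eps=\eps_-$ we have $(E_{K,\eps},\partial E_{K,\eps})\cong U_{K,\eps}\times(P_K,\partial P_K)$.
\end{Lemma}
\begin{proof}
For $\eps=\eps_-$ the box $U_{K,\eps}$ is compact, and the statement follows. Otherwise the box has a half-open factor. Then $E^\circ_{K,\eps}$ is homeomorphic to a closed half-space, and so to $D\times[0,\infty)$ with $D$ a compact disc. The maps $(d,t)\mapsto(d,\max(t,s))$ are the identity outside a compact set, so they extend by the identity to $E_{K,\eps}$. For large $s$ their images lie in any given neighbourhood of $\partial E_{K,\eps}$. Apply Lemma \ref{push}.
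\end{proof}

\subsection{The two inclusions}

\begin{Proposition}\label{inclusions}
The inclusions $Y_K\to\X_K$ and $\E_K\to\X_K$ are homotopy equivalences.
\end{Proposition}
\begin{proof}
For $s>0$, let $t_s$ be the element of the Cartan subgroup on which all simple roots take the value $s$. The action
\[
\lambda_s(\xi,F)=(s\Ad(t_s^{-1})\xi,\ t_s^{-1}F)
\]
on $\X_K$ preserves types, $Y_K$ and $\sigma_K$. It scales $\chi_K$ with positive weights. As $\chi_K$ is proper, letting $s\to0$ in Lemma \ref{push} shows that $Y_K\to\X_K$ and $\partial Y_K\to\partial\X_K$ are equivalences.

The same lemma applies to $\partial Y_K\to\X_K\setminus\sigma_K$. If it did not, there would be $s_n\to0$ and points $z_n$ in a compact subset of $\X_K\setminus\sigma_K$ such that $\lambda_{s_n}z_n$ converges to a point of $Y_K^\circ$. The flags of the $\lambda_{s_n}z_n$ would converge in the open cell $N_K^+w_KB^+/B^+$ of $G_KB^+/B^+$. Since $t_s$ contracts this cell to $w_KB^+$, the flags of the $z_n$ would tend to $w_KB^+$, which is impossible. Consequently
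\begin{equation}\label{complement}
\partial\X_K\to\X_K\setminus\sigma_K\quad\text{is a homotopy equivalence.}
\end{equation}

Near $\sigma_K$, write the flag as $nw_KB^+$ with $n\in N_K^+$. Then $\X_K$ is defined by the vanishing of the components of $\Ad(n^{-1})\xi$ of height at least two. The derivative of these equations with respect to $n$ is surjective at $n=1$. Indeed, it is triangular with respect to height, and $\operatorname{ad}e_K$ maps height $j$ onto height $j+1$ for $j\ge1$. So near $\sigma_K$ the space $\X_K$ is a manifold and $\chi_K$ is a submersion. Hence the closed submanifold $\sigma_K\cong\R^l$ has a tubular neighbourhood $\sigma_K\times\R^{|K|}$. Up to homotopy, $\X_K$ is thus obtained from $\X_K\setminus\sigma_K$ by attaching any disc that meets $\sigma_K$ once, transversally. By Corollary \ref{centre} we can take the disc $\Gamma=\Gamma_{K,\eps_-}(x)$ with $x\in U_{K,\eps_-}$. With \eqref{complement}, this shows that $\partial\X_K\cup\Gamma\to\X_K$ is an equivalence.

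By Lemma \ref{blocks}, $\partial\E_K\cup\Gamma\to\E_K$ is an equivalence too. The second assertion now follows by induction on $K$ and the gluing lemma. For $K=\emptyset$ it concerns the inclusion of a box in $\h$.
\end{proof}

\subsection{The map to the model}
For $J\subset K^+(\eps)$, let $E^J_{K,\eps}\subset E_{K,\eps}$ be the closed set on which the parameter satisfies $\alpha(x)\ge1$ for all $\alpha\in K\setminus J$. Thus $E^{K^+}_{K,\eps}=E_{K,\eps}$. For $w\in W_K^M$ put $J_w=\{\beta\in M\mid w\beta\in\Delta_J\}$. Then $J_w\subset M^+(\eps w)$, and $j_w$ induces a map $P_M/W_{J_w}\to P_K/W_J$. A point of $E^J_{K,\eps}$ lying on the face $(w,M)$ belongs to $E^{J_w}_{M,\eps w}$. Since $wM$ consists of positive roots, $(J_w)_u=J_{wu}$ for $u\in W_M^I$.

\begin{Lemma}\label{mu}
There are continuous maps $\mu^J_{K,\eps}:E^J_{K,\eps}\to P_K/W_J$ with the following properties.
\begin{enumerate}
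\item[(i)] For $J'\subset J$, the restriction of $\mu^J_{K,\eps}$ to $E^{J'}_{K,\eps}$ is induced by $\mu^{J'}_{K,\eps}$.
\item[(ii)] If $z$ lies on the face $(w,M)$, then $\mu^J_{K,\eps}(z)=j_w\,\mu^{J_w}_{M,\eps w}(z)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We use induction on $K$, and then on $J$. Conditions (i) and (ii) prescribe $\mu^J_{K,\eps}$ continuously on finitely many closed sets. By the induction hypothesis, the prescriptions (i) agree with each other and with the prescriptions (ii).

It remains to compare two prescriptions (ii) at a point $z\in E^J_{K,\eps}$ with parameter $x$ and type $I$. Suppose that $z$ lies on $(w,M)$ with $M\ne I$. By \eqref{onface} it lies on a face $(u,I)$ of $E_{M,\eps w}$. By induction, the faces $(w,M)$ and $(wu,I)$ prescribe the same value. So we need only compare two faces $(w,I)$ and $(w',I)$. For these, $\eps w=\eps w'$ and $w^{-1}x=w'^{-1}x$, since a point of type $I$ determines its sign and its parameter. Hence $w'w^{-1}$ fixes $x$, and so belongs to $W_J$. It follows that $J_w=J_{w'}$ and that $j_w$ and $j_{w'}$ induce the same map to $P_K/W_J$.

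The prescriptions therefore define a continuous map on a closed subset of $E^J_{K,\eps}$. It extends by Tietze's theorem, because $P_K/W_J$ is a convex polytope.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (i) and (ii), the maps $\mu^{K^+}_{K,\eps}$ define a continuous map $\mu:\E\to\M$ with $\mu(\E_K)\subset\M_K$. Assume that $\partial\E_K\to\partial\M_K$ is an equivalence. The blocks with $\eps\ne\eps_-$ change the homotopy type on neither side. The map $\mu^\emptyset_{K,\eps_-}:U_{K,\eps_-}\times P_K\to P_K$ preserves faces. So it is linearly homotopic to the projection as a map of pairs, and is an equivalence of pairs. By the gluing lemma, $\E_K\to\M_K$ is an equivalence. Together with Proposition \ref{inclusions}, this gives \eqref{zigzag}.
\end{proof}

\begin{Corollary}\label{pi1}
The group $\pi_1(Y)$ has generators $g_\alpha$, $\alpha\in\Pi$, and one relation for each pair $\alpha\neq\beta$. According as $s_\alpha s_\beta$ has order $2$, $3$, $4$ or $6$, the relation is
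\[
[g_\alpha,g_\beta]=1,\qquad g_\alpha^2=g_\beta^2,\qquad
[g_\alpha^2,g_\beta]=1\ \ (\alpha\text{ long}),\qquad [g_\alpha^2,g_\beta^2]=1 .
\]
\end{Corollary}
\begin{proof}
Only the cells with sign $\eps_-$ contribute. In $P_K\times\{\eps_-\}$, the edge from $w\rho_K$ to $ws_\alpha\rho_K$, where $w\alpha>0$, represents $g_\alpha$ if $w\alpha$ is odd. Otherwise it is folded, and is null-homotopic. Along one half of a polygon, the roots $w\alpha$ have heights
\[
(1,1),\qquad(1,2,1),\qquad(1,2,3,1),\qquad(1,2,5,3,4,1)
\]
in the four cases, starting with a long simple root. Along the other half they occur in the opposite order. Equating the two words gives the relations.
\end{proof}

\begin{Example}
For $\mathfrak{sl}(3,\R)$ we get $\langle g_1,g_2\mid g_1^2=g_2^2\rangle$, the fundamental group of the Klein bottle, in agreement with \cite{CK04}.
\end{Example}

\section{The chain complex and integral homology}
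In this section we compare the chains of $Y$ with those of $S$. Let $C_*(Y)$ be the complex defined by filtering $Y$ by the dimension of the cells. By Theorem \ref{main} it is also the complex of the filtration of $\M$ by $|K|$. It has a basis $[K]$ given by the cells $P_K\times\{\eps_-\}$, oriented by the ordered basis $K$ of $\R K$. We write $\nu(K,\alpha)$ for the number of elements of $K$ preceding $\alpha$.

\subsection{Summing over the signs}
Let $\Sigma$ be the space obtained from $\bigsqcup P_K\times T_K$ by imposing only \eqref{glue}. It is a CW complex with cells $[K,\eps]$. Since $\det w=(-1)^{\ell(w)}$,
\begin{equation}\label{dSigma}
\partial[K,\eps]=\sum_{\alpha\in K}(-1)^{\nu(K,\alpha)}\sum_{w\in W_K^{K\setminus\alpha}}(-1)^{\ell(w)}\,[K\setminus\alpha,\eps w].
\end{equation}
The same formula without $\eps$ gives $\partial_S$. The quotient map $\Sigma\to\M$ induces a chain map $\pi:C_*(\Sigma)\to C_*(Y)$, which sends $[K,\eps_-]$ to $[K]$ and all other cells to zero.

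\begin{Lemma}\label{section}
We have $\partial_Y=2\partial_S$, and $\iota[K]=\sum_{\eps\in T_K}[K,\eps]$ defines a chain map $\iota:C_*(Y)\to C_*(\Sigma)$ with $\pi\iota=1$.
\end{Lemma}
\begin{proof}
For each $w$, the map $\eps\mapsto\eps w$ from $T_K$ to $T_{K\setminus\alpha}$ is onto and two-to-one. So \eqref{dSigma} gives $\partial\iota=2\iota\partial_S$. Clearly $\pi\iota=1$. Applying $\pi$ gives $\partial_Y=2\partial_S$, and then $\partial\iota=\iota\partial_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homology}]
Part (a) is Lemma \ref{section}. The integer $r_k$ is the rank of $\partial:C_{k+1}\to C_k$, so (b) follows from the Smith normal form of $\partial_S$.

For (c) we use the Galois $W$-covering
\begin{equation}\label{pure}
\tilde S=\bigsqcup_K W\times P_K\Big/\big((g,j_wp)\sim(gw,p)\big)
\end{equation}
of $S$, and the associated covering $\hat S=T_\Pi\times_W\tilde S$ with $2^l$ sheets. The formula $(\eps,g,p)\mapsto(p,\eps g)$ defines a map $\hat S\to\M$. Compose it with the stable transfer from $S_+$ to $\hat S_+$. On homology, the transfer is induced by sending a cell to the sum of its lifts. So the composite is induced by the chain map $[K]\mapsto2^{\,l-|K|}[K]$. This is an isomorphism over $\Z[1/2]$, and (c) follows from the stable Whitehead theorem.
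\end{proof}

\subsection{The groups}\label{tables}
We now insert the known homology of the Artin groups. Let $\Br_n$ be the braid group on $n$ strands. By \cite{Fu,Co,Va}, the $p$-primary torsion of $H_k(\Br_n;\Z)$ is $\Z_p^{\tau_p}$, where $\tau_p$ is the coefficient of $t^ku^n$ in
\[
\frac{1+tu^2}{(1+t)(1-u)}\left(\prod_{j\ge1}\frac{1+t^{2p^j-1}u^{2p^j}}{1-t^{2p^j-2}u^{2p^j}}-1\right).
\]

\begin{Corollary}
In type $A_l$, with $n=l+1$, we have $H_1(Y;\Z)=\Z\oplus\Z_2^{l-1}$ and
\[
H_k(Y;\Z)\cong\Z_2^{\binom{l-1}{k}-\tau_2}\oplus\Z_4^{\tau_2}\oplus\bigoplus_{p\ \mathrm{odd}}\Z_p^{\tau_p}\qquad(k\ge2).
\]
\end{Corollary}

For the other classical types, Theorem \ref{homology}(b) is applied to Goryunov's formulas \cite{Go}:
\begin{align*}
B_l,\,C_l:\quad H_k(\Br_W)&=\bigoplus_{m=0}^lH_{k-m}(\Br_{l-m}),\\
D_l:\quad H_k(\Br_W)&=H_k(\Br_l)\oplus\bigoplus_{i\ge0}H_{k-2i}(\Br_{l-2i},\Br_{l-2i-1})\\
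&\qquad\qquad\oplus\bigoplus_{i\ge1}H_{k-2i}(\Br_{l-2i-1};\Z_2).
\end{align*}
Here $\Br_0$ and $\Br_1$ are trivial, and a negative index stands for the empty space. For the exceptional types, Salvetti's computation \cite{Sa94} (see also \cite{CM}) gives the following groups $H_k(Y;\Z)$.
\[
\begin{array}{c|ccccc}
k&G_2&F_4&E_6&E_7&E_8\\ \hline
1&\Z^2&\Z^2\oplus\Z_2^2&\Z\oplus\Z_2^5&\Z\oplus\Z_2^6&\Z\oplus\Z_2^7\\
2&\Z&\Z^2\oplus\Z_2^2&\Z_2^9\oplus\Z_4&\Z_2^{14}\oplus\Z_4&\Z_2^{20}\oplus\Z_4\\
3&&\Z^2&\Z_2^9\oplus\Z_4&\Z_2^{18}\oplus\Z_4^2&\Z_2^{34}\oplus\Z_4\\
4&&\Z&\Z_2^4\oplus\Z_{12}&\Z_2^{13}\oplus\Z_{12}^2&\Z_2^{33}\oplus\Z_4\oplus\Z_{12}\\
5&&&\Z_6&\Z_2^4\oplus\Z_6\oplus\Z_{12}&\Z_2^{19}\oplus\Z_6\oplus\Z_{12}\\
6&&&0&\Z&\Z_2^5\oplus\Z_4\oplus\Z_{12}\\
7&&&&\Z&\Z\\
8&&&&&\Z
\end{array}
\]
In particular, in every type the torsion is a sum of cyclic groups of prime order or of order four.

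\subsection{Local coefficients}
Put $q_\beta=q$ for long roots and $q_\beta=t$ for short roots. By Corollary \ref{pi1}, $g_\alpha\mapsto q_\alpha$ defines a local system of rank one over $\Z[q^{\pm1},t^{\pm1}]$. Let $\mathbf q^w$ be the product of the $q_\beta$ over the odd roots in $N(w)=\{\beta>0\mid w^{-1}\beta<0\}$. This is the monodromy along a shortest edge path from $\rho_K$ to $w\rho_K$ in $P_K\times\{\eps_-\}$. Hence, for $M=K\setminus\alpha$, the twisted incidence number of $[K]$ and $[M]$ is $(-1)^{\nu(K,\alpha)}f_{K,M}$, where
\begin{equation}\label{twisted}
f_{K,M}=\sum_{w\in W_K^M,\ \eps_-w=\eps_-}(-1)^{\ell(w)}\mathbf q^w .
\end{equation}
At $q=t=1$ these are the sums by which the incidence numbers are defined in \cite{CK04}.

\begin{Corollary}\label{dense}
The cell $Y_K^\circ$ is dense in $Y_K$. In particular $\tilde Z(0)_\R=Y$.
\end{Corollary}
\begin{proof}
Let $M=K\setminus\alpha$. The incidence number can be read in the local homology of $\partial Y_K$ at any point of $Y_M^\circ$. If such a point were outside the closure of $Y_K^\circ$, the number would vanish by excision. But $f_{K,M}$ has constant term $1$. Now use induction on $K$.
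\end{proof}

Put $F_K=\sum_{w\in W_K}(-1)^{\ell(w)}\mathbf q^w$. Up to sign, its specialization at $q=t$ is the blow-up polynomial of Casian and Kodama \cite{CK06}. They show that it is $\prod(1-q^d)$, where $d$ runs over the degrees of the basic invariants of a maximal compact subgroup of the split group dual to $\Delta_K$; see also \cite{BC,St}. We need only the following consequence:
\begin{equation}\label{order}
\text{if $-1\in W_K$, then $F_K(q,q)$ vanishes to order exactly $|K|$ at $q=1$.}
\end{equation}
Stembridge \cite{St} proved that these series are divisible by those of the parabolic subgroups. The quotients turn out to be the incidence numbers of $Y$.

\begin{Lemma}\label{ratio}
$f_{K,M}=F_K/F_M$.
\end{Lemma}
\begin{proof}
For $w\in W_K^M$ and $u\in W_M$ we have $N(wu)=N(w)\sqcup wN(u)$. So, with $\delta=\eps_-w$, the coset $wW_M$ contributes
\[
(-1)^{\ell(w)}\mathbf q^w\sum_{u\in W_M}(-1)^{\ell(u)}\prod_{\beta\in N(u),\ \delta(\beta)=-1}q_\beta
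\]
to $F_K$. If $\delta=\eps_-$, the inner sum is $F_M$. If $\delta(\gamma)=1$ for some $\gamma\in M$, then $\delta s_\gamma=\delta$, and the terms for $u$ and $s_\gamma u$ cancel.
\end{proof}

\section{Cup products}
We first compute the integral product from the splitting in Lemma \ref{section}, and then treat the rational rings type by type. The cochain dual to $[K]$ is written $[K]^*$.

\subsection{Integral coefficients}
Choose cellular maps $D_K:P_K\to P_K\times P_K$ with $D_Kj_w=(j_w\times j_w)D_M$ for all faces. They exist by induction on $K$, since $P_K\times P_K$ is convex. Write
\[
(D_K)_*P_K=\sum d_K(u,I;v,J)\ j_uP_I\otimes j_vP_J ,
\]
where $u\in W_K^I$, $v\in W_K^J$ and $|I|+|J|=|K|$. By the Hurewicz theorem, any integral chain with the boundary prescribed by the smaller $D_M$ can be used. So the $d_K$ can be found by solving linear equations. For $R\subset\Delta_K$, let $n_K(R)$ be the number of signs in $T_K$ that equal $-1$ on all of $R$.

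\begin{Theorem}\label{cup}
Let $\phi$ and $\psi$ be cellular cocycles of $Y$, with coefficients in any commutative ring. Their cup product is represented by the cochain
\[
[K]\longmapsto\sum d_K(u,I;v,J)\ n_K(uI\cup vJ)\ \phi[I]\,\psi[J].
\]
The same formula without the factor $n_K$ gives the cup product of $S$.
\end{Theorem}
\begin{proof}
The linear homotopies from the $D_K$ to the diagonal maps commute with the $j_w$. So the $D_K$ define cellular approximations to the diagonals of $S$ and $\Sigma$. This gives the assertion for $S$. By Lemma \ref{section}, the class of $\phi\cup\psi$ is $\iota^*(\pi^*\phi\cup\pi^*\psi)$. In the value of $\pi^*\phi\cup\pi^*\psi$ on $[K,\eps]$, the term $(u,I;v,J)$ survives exactly when $\eps=-1$ on $uI\cup vJ$. Now sum over $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rings}\emph{(a)}]
We use the polytopal diagonal of \cite{MTTV,LA}. View $P_K$ in $\R^{l+1}$. Let $p^-$ be the lexicographically smallest point of $P_K\cap(2p-P_K)$, and put $D_K(p)=(p^-,2p-p^-)$. This map is continuous and piecewise linear. If $p$ lies in a face, so does $P_K\cap(2p-P_K)$. Moreover $P_M$ is a product over blocks of coordinates, and $w\in W_K^M$ preserves the order within each block. Hence $D_Kj_w=(j_w\times j_w)D_M$.

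The open faces containing $p^-$ and $2p-p^-$ have no common tangent direction, since otherwise $p^-$ could be decreased. So $D_K$ is cellular, and $uI\cup vJ$ is a basis of $\R K$ whenever $d_K(u,I;v,J)\neq0$. In type $A$, a basis made of roots is a $\Z$-basis of $\Z K$. Thus $n_K=1$ in all terms.

Let $Z^*$ and $B^*$ be the integral cocycles and coboundaries of $S$. Then $H^*(Y;\Z)=Z^*/2B^*$ and $H^*(S;\Z)=Z^*/B^*$, and the two products are given by the same formula. The kernel of the projection is $B^*/2B^*$, which is the set of classes annihilated by $2$.
\end{proof}

\begin{Example}
For $G_2$, the $2$-cell of $Y$ is attached by $[g_1^2,g_2^2]$, and that of $S$ by $(g_1g_2)^3(g_2g_1)^{-3}$. The product of the two generators of $H^1$ is therefore $4$ times a generator of $H^2$ for $Y$, and $3$ times a generator for $S$. So the rings differ even over $\Z[1/2]$. In particular, the stable equivalence in Theorem \ref{homology}(c) cannot in general be replaced by a chain of maps of spaces.
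\end{Example}

\subsection{Rational coefficients: types $A$, $D$, $E$, $F$ and $G$}
For $A_l$, $D_l$ with $l$ odd, and $E_6$, Theorem \ref{rings}(b) follows from the Betti numbers. In the other cases we use two remarks. First, $\partial[K]=0$ if $-1\in W_K$. Indeed, all degrees of $W_K$ are then even, so its Poincar\'e polynomial vanishes at $-1$ to a higher order than that of any proper parabolic subgroup. Second, cup product with $x\in H^1(Y;\Q)$ is, up to sign, the connecting homomorphism of the local system over $\Q[\eta]/(\eta^2)$ with monodromy $1+\eta x$. So it is computed by differentiating \eqref{twisted} at $q=t=1$ in the direction $x$.

\begin{proof}[Proof of Theorem \ref{rings}\emph{(b)} for $D_l$ with $l$ even, $E_7$, $E_8$ and $G_2$]
Take $K\subset\Pi$ of type $A_1\times D_{l-2}$, $D_6$, $E_7$ and $A_1$ respectively. Both $W$ and $W_K$ contain $-1$, and $z=[K]^*$ is a cocycle of degree $l-1$. Let $x\in H^1$ take the value $1$ on every $g_\alpha$. By \eqref{order} and Lemma \ref{ratio}, $f_{\Pi,K}(q,q)$ has a simple zero at $q=1$. Hence $xz\ne0$, and $1,x,z,xz$ is a basis. Finally $z^2=0$, since either $2l-2>l$ or $z$ has degree one.
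\end{proof}

\begin{proof}[Proof of Theorem \ref{rings}\emph{(b)} for $F_4$]
Let $K$, $K'$ and $K''$ be the subsets of types $B_2$, $B_3$ and $C_3$. Each of $W_{K'}^K$ and $W_{K''}^K$ has six elements, one of each length from $0$ to $5$. The lengths that occur in \eqref{twisted} are $0,5$ for $K'$ and $0,2,3,5$ for $K''$, and we get
\[
f_{K',K}=1-q^2t,\qquad f_{K'',K}=1+t-qt-qt^2=(1+t)(1-qt).
\]
These are coprime, and $f_{\Pi,K'}f_{K',K}=f_{\Pi,K''}f_{K'',K}=F_\Pi/F_K$. So $f_{\Pi,K'}=c\,f_{K'',K}$ for a polynomial $c$, and $c(1,1)\neq0$ by \eqref{order}. Let $x$ and $y$ correspond to the directions $(1,-1)$ and $(1,0)$ in the $(q,t)$-plane, and let $z=[K]^*$. Then
\[
xz=\pm[K']^*,\qquad yxz=\pm2c(1,1)[\Pi]^*\ne0 .
\]
Hence the eight squarefree monomials in $x,y,z$ are independent, and form a basis. If $z^2=\kappa xyz$, replacing $z$ by $z-\frac\kappa2xy$ gives $z^2=0$.
\end{proof}

\subsection{Rational coefficients: types $B$ and $C$}
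Take coordinates $z_1,\dots,z_l$ on $\h\otimes\mathbb C$. We number the simple roots so that $\alpha_i=z_i-z_{i-1}$ for $i\ge2$, with $\alpha_1=z_1$ in type $B$ and $\alpha_1=2z_1$ in type $C$. The height of $z_i$ is then $i$ or $i-\frac12$ respectively. Consider the cocycles
\[
x=\sum_{i\ge2}[\{\alpha_i\}]^*,\qquad y_m=[\{\alpha_1,\dots,\alpha_m\}]^*\quad(0\le m\le l).
\]

\begin{proof}[Proof of Theorem \ref{rings}\emph{(b)} for $B_l$ and $C_l$]
We pull these classes back to a torus. The complex $\tilde S$ of \eqref{pure} is a deformation retract of the complement of the complex root hyperplanes \cite{Sa87,Sa94}. Its cell $(g,K)$ is dual to the stratum
\[
\{\,g\alpha\in\R_{>0}\text{ for }\alpha\in K,\quad \operatorname{Im}g\alpha>0\text{ for }\alpha\in\Pi\setminus K\,\},
\]
cooriented by the functions $\operatorname{Im}g\alpha$, $\alpha\in K$. Under the map $\tilde S\to\M$ given by $(g,p)\mapsto(p,\eps_-g)$, the cochain $[K]^*$ pulls back to the sum of the strata for which $gK$ consists of odd roots. So $x$ becomes the sum of the hypersurfaces $\{\beta\in\R_{>0}\}$ over the odd roots $\beta=\pm z_i\pm z_j$. Likewise $y_m$ becomes the sum of the closed submanifolds
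\[
\{\,0<\eta_1z_{i_1}<\dots<\eta_mz_{i_m}\,\},\qquad\eta_j=\pm1,
\]
over the signed sequences for which the consecutive differences are odd roots and, in type $B$, $i_1$ is odd. In type $B$ this means that $i_j\equiv j\pmod 2$ for all $j$, with arbitrary signs. In type $C$ each nonempty sequence of distinct indices admits exactly two choices of signs.

Restrict to the torus $\{|z_i|=i\text{ for all }i\}$, and let $\theta_i$ be the class of $d\arg z_i/2\pi$. A submanifold as above meets the torus only if $i_1<\dots<i_m$. It then meets it transversally, and gives the class $\theta_{i_1}\cdots\theta_{i_m}$. The hypersurface of a root $\pm z_i\pm z_j$ with $j<i$ gives $\theta_i$. After dividing $x$ and the $y_m$ by powers of $2$, their images are
\[
\begin{array}{lll}
B_l:& x\mapsto\sum_i\lfloor i/2\rfloor\,\theta_i,&\quad
y_m\mapsto\sum_{i_1<\dots<i_m,\ i_j\equiv j\ (2)}\theta_{i_1}\cdots\theta_{i_m},\\[4pt]
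C_l:& x\mapsto\sum_i(i-1)\,\theta_i,&\quad
y_m\mapsto\sum_{i_1<\dots<i_m}\theta_{i_1}\cdots\theta_{i_m}.
\end{array}
\]
For $1\le m\le l$ put $y'_m=xy_{m-1}+(-1)^m\lfloor m/2\rfloor\,y_m$. In both types, the coefficient of $\theta_1\cdots\theta_m$ is $1$ in the image of $y_m$ and $0$ in the image of $y'_m$. For $m<l$, the coefficient of $\theta_1\cdots\theta_{m-1}\theta_{m+1}$ in the image of $y_m'$ is $(-1)^{m-1}$. So $y_0,\dots,y_l,y'_1,\dots,y'_{l-1}$ have independent images. As $b(1)=2l$, they form a basis of $H^*(Y;\Q)$, and the pullback to the torus is injective. In particular $y_l'=0$.

Next we have
\[
y_1y_{2k}=y_{2k+1},\qquad y_2y_{2k}=(k+1)\,y_{2k+2}.
\]
In type $C$ these coefficients are the signed numbers of shuffles. In type $B$, consider the coefficient of a monomial $\theta_{i_1}\theta_{i_2}\cdots$ in the product. If two consecutive indices have the same parity, they come from different factors, and exchanging them reverses the sign. So only monomials with $i_j\equiv j$ survive. For these, each pair $i_{2j-1},i_{2j}$ must come from a single factor. This leaves $1$ and $k+1$ terms respectively, all with positive sign.

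Hence $x$, $y=y_1$ and $z=y_2$ generate the ring, with $y_{2k}=z^k/k!$ and $y_{2k+1}=yz^k/k!$. The relation $y'_l=0$ becomes
\[
(z+xy/k)^k=0\quad\text{if }l=2k,\qquad\qquad(y-x/k)\,z^k=0\quad\text{if }l=2k+1 .
\]
Replace $z$ by $z+xy/k$ in the first case, and $y$ by $y-x/k$ in the second. Then all monomials in $y,z$ of degree at least $l$ vanish. So $H^*(Y;\Q)$ is a quotient of the stated ring. Both have dimension $2l$, so they are isomorphic.
\end{proof}

\begin{Remark}
For $B_l$ and $C_l$ with $l=2k+1$, the nonzero class $xyz^{k-1}$ of degree $l-1$ is annihilated by $H^1$. So rational Poincar\'e duality fails, although the Betti numbers are symmetric. By Theorem \ref{rings}(b), it holds in all the other cases with $b_l=1$.
\end{Remark}

\end{document}
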